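\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Finitely axiomatizable compact $p$-adic analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact $p$-adic analytic groups that one first-order sentence separates from all non-analytic profinite groups. This settles a problem of Nies, Segal and Tent on soluble pro-$p$ groups of finite rank, with no need for solubility. When the Lie algebra is algebraic we obtain a complete algebraic description of the finitely axiomatizable groups.
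\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite axiomatizability problem in groups}

A group $G$ is \emph{finitely axiomatizable} (FA) in a class $\mathcal{C}$ if some first-order sentence of the language of groups has $G$ as its only model in $\mathcal{C}$, up to isomorphism. For the class of finitely generated groups this notion is due to A.~Nies~\cite{Nies}. Denote by $\Delta(G)$ the set of elements of $G$ having a positive power in the derived subgroup $G'$. F.~Oger and G.~Sabbagh~\cite{OS} showed that if $Z(G)\not\leq\Delta(G)$, then a sentence true in $G$ is true in $G\times C_q$ for almost all primes $q$. They also showed that for finitely generated nilpotent groups there is no other obstruction. C.~Lasserre~\cite{Las} proved that a polycyclic-by-finite group is FA among finitely generated groups if and only if $Z(H)\leq\Delta(H)$ for all its subgroups $H$ of finite index.

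For profinite groups the full first-order theory is a very strong invariant. A.~Myasnikov and V.~Remeslennikov~\cite{MR} proved that it distinguishes finitely generated pro-$p$ groups from each other. By a theorem of M.~Jarden and A.~Lubotzky~\cite{JL} it determines a finitely generated profinite group among all profinite groups. The question of when one sentence suffices was taken up by A.~Nies, D.~Segal and K.~Tent~\cite{NST}. From now on, FA with no class mentioned means FA in the class of all profinite groups.

\subsection{On finite axiomatizability of $p$-adic analytic groups}

A pro-$p$ group is \emph{strictly finitely presented} if it has a finite pro-$p$ presentation whose relators are ordinary group words. It is shown in~\cite[\S1.4]{NST} that such a group, if it has finite rank, is FA in the class of pro-$p$ groups. The same holds with a more general notion of first-order presentation. The difficulty in passing to all profinite groups is that being pro-$p$ is not expressed by a sentence. In~\cite{NST} it is overcome for nilpotent groups with $Z(G)\leq\Delta(G)$, and for particular matrix groups, such as $SL_n(\Z_p)$ and its first congruence subgroup when $p\nmid 2n$. That paper also treats finite axiomatizability in the class of pronilpotent groups. Segal and Tent~\cite{ST} handled Chevalley groups of rank at least $2$ by bi-interpretation, and M.~Conte and B.~Klopsch~\cite{CK} axiomatized rank and dimension within the class of pro-$\pi$ groups for a finite set of primes $\pi$.

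In analogy with Lasserre's theorem, Problem~1 of~\cite{NST} asks for a proof that a soluble pro-$p$ group $G$ of finite rank is FA if and only if
\begin{equation}\label{OS}
Z(H)\leq\Delta(H)\quad\text{for every open subgroup $H$ of $G$.}
\end{equation}
As pointed out in~\cite[\S1.2]{NST}, there are more groups than sentences. So the ``if'' part needs a presentation hypothesis, as it does in the nilpotent case (see Section~\ref{example}). The weakest possible one is that $G$ be FA among pro-$p$ groups.

\subsection{Results and the structure of the paper}

We fix a prime $p$ and say \emph{analytic group} for compact $p$-adic analytic group. The analytic pro-$p$ groups are exactly the pro-$p$ groups of finite rank.

\begin{thm}[Characterization Theorem]\label{char}
Let $G$ be an analytic group with Lie algebra $L$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ satisfies~\eqref{OS}.
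\item[(b)] $Z(L)\subseteq[L,L]$.
\item[(c)] $G$ satisfies a sentence all of whose profinite models are analytic.
\end{enumerate}
If these hold and $G$ is pro-$p$, the sentence can be chosen so that its profinite models are pro-$p$ as well.
\end{thm}

This solves the problem above for all pro-$p$ groups of finite rank, soluble or not.

\begin{thm}\label{problem}
A pro-$p$ group of finite rank is FA if and only if it satisfies~\eqref{OS} and is FA in the class of pro-$p$ groups. In particular, a strictly finitely presented pro-$p$ group of finite rank is FA if and only if it satisfies~\eqref{OS}.
\end{thm}

Corollary~\ref{pronil} extends this to pronilpotent groups. For a large class of groups we can remove every logical condition from the answer.

\begin{thm}\label{alg}
Let $G$ be an analytic group whose Lie algebra $L$ is algebraic. Then $G$ is FA if and only if $Z(L)\subseteq[L,L]$ and $L$ has a basis whose structure constants are algebraic over $\Q$.
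\end{thm}

This covers all compact open subgroups of linear algebraic groups over finite extensions of $\Q_p$, and all analytic groups with nilpotent or perfect Lie algebra.

\begin{cor}\label{ss}
Every analytic group with semisimple Lie algebra is FA.
\end{cor}

Thus every open subgroup of $SL_n(\Z_p)$ is FA, for all $n$ and $p$, and so is the norm one group of any central division algebra over a $p$-adic field.

Section~\ref{charsec} contains the proofs of Theorems~\ref{char} and~\ref{problem}, except for the implication (c)$\Rightarrow$(b), which is the subject of Section~\ref{ultra}. Theorem~\ref{alg} and Corollary~\ref{ss} are proved in Section~\ref{algsec}. In Section~\ref{example} we show that Theorem~\ref{alg} fails for non-algebraic Lie algebras. First we fix notation and list the standard facts to be used.

\subsubsection{Uniform groups and Lie lattices}\label{unif}

Our reference is~\cite[Chapters 4, 8 and 9]{DDMS}. A pro-$p$ group is \emph{uniform} if it is finitely generated, powerful and torsion-free. A profinite group is analytic if and only if it has a uniform open normal subgroup. We identify a uniform group $V$, as a set, with its Lie lattice over $\Z_p$. The product is then given by the Campbell--Hausdorff series, $x^n=nx$, and conjugation by $x$ is $\Ad(x)=e^{\ad x}$. The $p^n$-th powers form an open normal subgroup $V^{p^n}$, whose additive and multiplicative cosets agree. We write $(x,y)=xyx^{-1}y^{-1}$ for the group commutator and $[x,y]$ for the Lie bracket. If $X$ is a subset of a group, $X^{*n}$ is the set of products of $n$ elements of $X$.

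Given an analytic group $G$, choose a uniform open normal subgroup, with Lie lattice $\La_0$, and put
$$L=\La_0\otimes\Q_p,\qquad d=\dim L,\qquad \La=p^2\La_0.$$
We denote by $U$ the lattice $\La$ regarded as a subgroup of $G$, and set $F=G/U$. Replacing $\La_0$ by $p^j\La_0$ makes $U$ as small as we wish. Note that $Z(U)=\La\cap Z(L)$ and $U'\subseteq p^2\La\cap[L,L]$.

The term of degree $n$ of the Campbell--Hausdorff series becomes a $p$-integral Lie polynomial after multiplication by $p^{n-1}$~\cite[Ch.~II, \S8]{Bou}. For $x,y\in\La$ and $n\geq2$ its value therefore lies in $p^{n-3}I$, where $I$ is the ideal of $\La_0$ generated by $[x,y]$. Hence, for every ideal $J$ of $\La_0$,
\begin{equation}\label{bch}
x,y\in\La,\quad [x,y]\in pJ\quad\Longrightarrow\quad xy-(x+y)\in J.
\end{equation}
In particular an ideal $J$ of $\La_0$ contained in $\La$ is a closed normal subgroup of $U$, and $xJ=x+J$ for $x\in\La$. So congruence modulo $J$ has the same meaning in the group and in the lattice.

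\subsubsection{Algebraic Lie algebras and algebraic $p$-adic numbers}\label{algfacts}

A finite dimensional Lie algebra $L$ in characteristic zero is \emph{algebraic} if $\ad L$ is the Lie algebra of an algebraic subgroup of $\Aut(L)$. This property is unchanged by extension of the ground field. Nilpotent Lie algebras, perfect Lie algebras and Lie algebras of linear algebraic groups are algebraic~\cite[\S7]{Bor}.

Let $\A$ be the field of elements of $\Q_p$ algebraic over $\Q$. We use three facts.
\begin{enumerate}
\item[(F1)] $\Z_p$ is definable in the field $\Q_p$, and $\A$ is an elementary subfield of $\Q_p$ (Ax--Kochen and Ershov, see~\cite{PR}). So the $\A$-points are dense in every subset of $\Q_p^n$ definable over $\A$.
\item[(F2)] If Lie brackets $\mu_n$ on $\Q_p^d$ converge to $\mu$ and are isomorphic to $\mu$, then $\mu_n=\gamma_n\cdot\mu$ with $\gamma_n\to1$ in $GL_d(\Q_p)$. Indeed the morphism from $GL_d$ to the orbit of $\mu$ is smooth, hence open on $\Q_p$-points.
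\item[(F3)] If Lie brackets $\mu_n$ converge to a semisimple bracket $\mu$, then $\mu_n\cong\mu$ for large $n$. Indeed the orbit of $\mu$ is Zariski open in the variety of Lie brackets~\cite{NR}, and the orbit map is open as in (F2).
\end{enumerate}

\section{Proof of the characterization theorem}\label{charsec}

The argument is laid out in Subsection~\ref{outline}, and the statements used there are proved in Subsection~\ref{proofs}.

\subsection{An outline of the proof}\label{outline}

The argument has a parallel in the work of A.~Myasnikov and M.~Sohrabi~\cite{MS} on free nilpotent groups. They recover a ring of scalars from the commutator map. Then they make its action on commutators definable, by moving the scalar into one argument of the commutator and correcting the error with the Hall--Petresco formula. What escapes this procedure is an abelian extension, and it splits in an ultrapower.

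We work with the associative ring generated by $\ad\La_0$, and correct errors by a convergent approximation process. The result is a uniformly definable family of closed normal subgroups. For an element $g$ of a group $V$ put
$$C(g)=\{u(v,g)^{\pm1}u^{-1}: u,v\in V\}.$$
This set contains $1$ and generates the least normal subgroup modulo which $g$ is central.

\begin{prop}\label{width}
There are positive integers $b$ and $n$ such that the following hold in $U$.
\begin{enumerate}
\item For every $p^b$-th power $g$, the set $C(g)^{*n}$ is a subgroup.
\item Every element of $p^b(\La\cap[L,L])$ is a product of $n$ commutators.
\end{enumerate}
\end{prop}

The point is that $n$ does not depend on $g$. Successive approximation for products of commutators goes back to Serre (see~\cite[Chapter 1]{DDMS}), and bounded products of conjugacy classes in semisimple groups are used for definability by N.~Avni and C.~Meiri~\cite{AM}. Here nothing is assumed about $L$.

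With these $b$ and $n$, consider the following first-order sentences.
\begin{enumerate}
\item[(A1)] For every $p^b$-th power $g$, the set $C(g)^{*n}$ is a subgroup.
\item[(A2)] Every $p^b$-th power $g$ with $C(g)\subseteq C(g^p)^{*n}$ is central.
\item[(A3)] The $p^b$-th power of each central element is a product of $n$ commutators.
\end{enumerate}

\begin{lem}\label{axioms}
The group $U$ satisfies (A1) and (A2), and it satisfies (A3) if $Z(L)\subseteq[L,L]$. A profinite group satisfying (A1) and (A2) is the direct product of a pro-$p$ group and an abelian pro-$p'$ group. If it also satisfies (A3), it is pro-$p$.
\end{lem}

To pass from $U$ to $G$ we need a definition. For $m\geq1$, an \emph{$m$-approximation} of $G$ is a profinite group $H$ together with a uniform open normal subgroup $V$ and an isomorphism
$$\iota:G/U^{p^m}\rightarrow H/V^{p^m}$$
taking $U/U^{p^m}$ onto $V/V^{p^m}$. Then $H$ is analytic of dimension $d$, and $H/V\cong F$. We say that $h\in H$ \emph{matches} $g\in G$ if $\iota(gU^{p^m})=hV^{p^m}$.

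\begin{lem}\label{approx}
Assume $Z(L)\subseteq[L,L]$. For every $m\geq 1$ and every finite tuple $\bar g$ in $G$ there is a formula $\theta_m(\bar x)$, true of $\bar g$, with the following property. If $H$ is profinite and $H\models\theta_m(\bar h)$, then $H$ is an $m$-approximation of $G$ in which $\bar h$ matches $\bar g$.
\end{lem}

\textit{Proof of Theorem~\ref{char}.} Applying (a) to $H=U$ gives (b), since $Z(U)=\La\cap Z(L)$ and $U'\subseteq[L,L]$. Assume (b), let $H$ be open and let $z\in Z(H)$. We may take $U\leq H$. Some power of $z$ lies in $Z(U)\subseteq\La\cap[L,L]$, and by Proposition~\ref{width} a further power lies in $U'\leq H'$. This gives (a).

Lemma~\ref{approx} with the empty tuple shows that (b) implies (c). It also gives the last assertion, because an approximation of a pro-$p$ group is pro-$p$. Finally (c) implies (b) by Proposition~\ref{deform} below. \qed

\medskip
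\textit{Proof of Theorem~\ref{problem}.} If $G$ is FA, then it is FA among pro-$p$ groups, and it satisfies (c), hence~\eqref{OS}. For the converse, take the conjunction of a sentence that determines $G$ among pro-$p$ groups with the sentence from the last assertion of Theorem~\ref{char}.

Now let $G$ satisfy~\eqref{OS} and have a strict finite presentation on generators $\bar g$. We could quote~\cite{NST}, but the direct argument is short. Suppose that $\bar h$ satisfies $\theta_1$ and the defining relations in a profinite group $H$. Then $H$ is pro-$p$, and $\bar h$ generates it because $V^p$ lies in the Frattini subgroup. So $\bar g\mapsto\bar h$ defines an epimorphism $G\to H$ inducing $\iota$. Its kernel lies in $U$, and is finite since $\dim H=\dim G$. As $U$ is torsion-free, $G\cong H$. \qed

\subsection{Proofs of the statements}\label{proofs}

\textit{Proof of Proposition~\ref{width}.} Let $E\subseteq\mathrm{End}(\La_0)$ be the $\Z_p$-span of all nonempty products of operators $\ad y$ with $y\in\La_0$. The $\Q_p$-span of $\Ad(U)$ is a closed unital subalgebra of $\mathrm{End}(L)$, so it contains $\ad u=\log\Ad(u)$ for every $u\in U$. Hence $E\subseteq\sum_{u\in U}\Ad(u)\ad(L)$. Since $E$ is finitely generated over $\Z_p$, there are $u_1,\dots,u_r\in U$ and $a\geq0$ with
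\begin{equation}\label{span}
p^aE\subseteq\sum_{i=1}^r\Ad(u_i)\ad(\La_0).
\end{equation}
Put $b=a+2$. Let $g\in p^b\La_0$ be arbitrary, and let $M=Eg$. This is an ideal of $\La_0$ contained in $p^b\La_0$. For $v\in U$ we have $e^{\ad v}-1\in E$, so $g$ is central modulo $M$ and $C(g)\subseteq M$. Define
$$\Phi(v_1,\dots,v_r)=\prod_{i=1}^r u_i(v_i,g)u_i^{-1},\qquad v_i\in p^b\La_0.$$
We claim that the image of $\Phi$ contains $p^{a+b}M$.

Let $j\geq b$, and put $J=p^{j+b-1}M=p^{j+a+1}M$. By~\eqref{bch},
\begin{equation}\label{comm}
st\equiv s+t\equiv ts\pmod J
\end{equation}
if $s\in p^b\La_0$ and $t\in p^jM$, and also if $s\in p^j\La_0$ and $t\in p^bM$. For $y\in p^j\La_0$ we have $ygy^{-1}=e^{\ad y}g=g+z$, where
$$z\in[y,g]+p^{2j-1}M\subseteq p^jM.$$
Since $[g+z,-g]\in pJ$, formula~\eqref{bch} gives
\begin{equation}\label{lin}
(y,g)\equiv z\equiv[y,g]\pmod J.
\end{equation}
In particular $(y,g)\in p^jM$. The case $j=b$ shows that each $(v_i,g)$ lies in $p^bM$. Now use the identity $(yv,g)=y(v,g)y^{-1}(y,g)$. Together with~\eqref{comm} and~\eqref{lin} it gives, for all $y_i\in p^j\La_0$,
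$$\Phi(y_1v_1,\dots,y_rv_r)\equiv\Phi(v_1,\dots,v_r)+\sum_{i=1}^r\Ad(u_i)[y_i,g]\pmod J.$$
By~\eqref{span} the last sum takes every value in $p^{j+a}M$. So an element congruent to a value of $\Phi$ modulo $p^{j+a}M$ is congruent to a value of $\Phi$ modulo $p^{j+a+1}M$. An element of $p^{a+b}M$ is congruent to the trivial value for $j=b$, so it is a limit of values of $\Phi$. The image of $\Phi$ is compact, and the claim follows.

Thus $C(g)^{*r}$ contains the normal subgroup $p^{a+b}M$, whose index in $M$ is at most $N=p^{(a+b)d}$. In a group of order at most $N$, the subgroup generated by a set $X$ containing $1$ is $X^{*N}$. Therefore $C(g)^{*(r+N)}$ is the subgroup generated by $C(g)$. This proves the first statement, which remains true when $b$ and $n$ are increased.

For the second statement let $g_1,\dots,g_d$ be a basis of $p^b\La_0$. By the claim each ideal $p^{a+b}Eg_i$ consists of products of $r$ commutators. The product of these $d$ subgroups is their sum, and it contains $p^{a+2b}[\La_0,\La_0]$, which is open in $[L,L]$. It remains to increase $b$ and $n$. \qed

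\medskip
\textit{Proof of Lemma~\ref{axioms}.} The assertions about (A1) and (A3) in $U$ follow from Proposition~\ref{width}. Let $g\in U$ be a noncentral $p^b$-th power. Then $K=C(g)^{*n}$ is a nontrivial closed normal subgroup. As $U$ is pro-$p$, it has a closed normal subgroup $K_0\leq K$ such that $K/K_0$ is central of order $p$. Modulo $K_0$ we have $(v,g^p)\equiv(v,g)^p\equiv1$ for all $v$. So $C(g^p)^{*n}\subseteq K_0$, whereas $C(g)\not\subseteq K_0$. This proves (A2).

Let $V$ be a profinite model of (A1) and (A2), and let $g$ belong to a Sylow pro-$q$ subgroup of $V$ with $q\neq p$. Then $g$ is a $p^b$-th power, and $g\in\overline{\langle g^p\rangle}$. By (A1) the compact set $K=C(g^p)^{*n}$ is a closed normal subgroup. The element $g^p$ is central modulo $K$, and hence so is $g$. Thus $C(g)\subseteq K$, and $g$ is central by (A2).

So all Sylow subgroups of $V$ for primes other than $p$ are central. If $A$ is their product and $P$ is a Sylow pro-$p$ subgroup, then $V=P\times A$. If (A3) holds too, then $A=A^{p^b}\leq V'\leq P$, so $A=1$. \qed

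\medskip
\textit{Proof of Lemma~\ref{approx}.} Let $X$ be the set of $|F|$-th powers in $G$. It lies in $U$ and contains the open normal subgroup $|F|\La$. Hence $X^{*s}$ is an open subgroup of $U$ for some $s$, and $U$ is a finite union of cosets $t_iX^{*s}$. This defines $U$ by a formula with parameters $t_i$. In any profinite group, and with any parameters, the same formula defines a compact set $V$.

Let $\theta_m(\bar x)$ say that there are parameters for which:
\begin{itemize}
\item $V$ is a normal subgroup of index $|F|$ satisfying (A1), (A2) and (A3);
\item $V$ has no element of order $p$, every commutator in $V$ is a $p^2$-th power in $V$, and the $p$-th powers in $V$ form a subgroup of index $p^d$;
\item the $p^m$-th powers in $V$ form a normal subgroup, and the quotient by it, with the images of $V$ and $\bar x$, is isomorphic to the finite group $G/U^{p^m}$ with the images of $U$ and $\bar g$.
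\end{itemize}
This is true of $\bar g$. In a profinite model $V$ is open, and it is pro-$p$ by Lemma~\ref{axioms}. By the second condition it is torsion-free, powerful and finitely generated, hence uniform. \qed

\section{Abelian normal subgroups and elementary equivalence}\label{ultra}

In this section we show that a central direction outside $[L,L]$ lets other primes into the models of every sentence. This is an equivariant version of the theorem of Oger and Sabbagh, in the spirit of~\cite{Las}. As in~\cite{MS}, we use a splitting in an ultrapower.

\begin{prop}\label{deform}
Assume $Z(L)\not\subseteq[L,L]$. There is a nonzero $\Z F$-module $M$, free of finite rank over $\Z$, such that every sentence true in $G$ is true in
$$G_{(q)}=(M\otimes\Z_q)\rtimes G$$
for all but finitely many primes $q$. For $q\neq p$ the profinite group $G_{(q)}$ is not analytic.
\end{prop}

\textit{Proof.} The group $G$ acts on $Z(L)$ and on $L/[L,L]$ through $F$. By Maschke's theorem $Z(L)\cap[L,L]$ has a $G$-invariant complement $Z_0\neq0$ in $Z(L)$, and there is an equivariant linear projection $\kappa:L\to Z_0$ vanishing on $[L,L]$. The restriction of $\kappa$ to $U$ is an equivariant group homomorphism. Since $H^2(F,Z_0)=0$, the inflation-restriction sequence shows that it extends to a crossed homomorphism $\kappa:G\to Z_0$.

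Regard $Z_0$ as a module over $\Q F$. Let $W$ be a simple submodule and $D_0$ the $W$-isotypic component. As $D_0$ is a nonzero $\Q_p$-subspace, it is a direct sum of $2^{\aleph_0}$ copies of $W$. Let $M$ be an $F$-invariant lattice spanning $W$.

Take any nonprincipal ultrafilter on the set of primes, and denote ultrapowers by a star. By \L o\'s's theorem it suffices to show that the ultraproduct of the groups $G_{(q)}$ is isomorphic to $G^*$. The ultraproduct $R$ of the rings $\Z_q$ is a $\Q$-algebra of cardinality $2^{\aleph_0}$. So $M\otimes R\cong D_0$, and the ultraproduct of the $G_{(q)}$ is $D_0\rtimes G^*$, where $G^*$ acts through $G^*/U^*=F$.

For $z\in D_0$ we have $p^qz\in Z(U)$ for almost all $q$. The map $z\mapsto(p^qz)_q$ is an equivariant isomorphism from $D_0$ onto a subgroup $D\leq Z(U^*)$ which is normal in $G^*$. The map $\kappa^*:G^*\to Z_0^*$ is injective on $D$. All $\Q F$-modules are semisimple, so there is a $\Q F$-linear map $\rho:Z_0^*\to D$ such that $\rho\kappa^*$ is the identity on $D$. The kernel $G_1$ of the crossed homomorphism $\rho\kappa^*$ is then a complement to $D$ in $G^*$. Since $D_0\oplus D\cong D$ as $F$-modules,
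$$D_0\rtimes G^*\cong(D_0\oplus D)\rtimes G_1\cong D\rtimes G_1=G^*.$$
The last assertion holds because $G_{(q)}$ has an infinite pro-$q$ subgroup. \qed

\medskip
The proof of Theorem~\ref{char} is now complete. The same arguments handle several primes at once.

\begin{cor}\label{pronil}
Let $G$ be a pronilpotent group of finite rank, and let $\pi$ be the set of primes dividing its order. Then $G$ is FA if and only if $\pi$ is finite, $G$ satisfies~\eqref{OS}, and $G$ is FA in the class of pronilpotent pro-$\pi$ groups.
\end{cor}

\textit{Proof.} A pronilpotent group which is FA involves only finitely many primes~\cite[\S1.2]{NST}. So let $G=\prod_{p\in\pi}G_p$ with $\pi$ finite. Then~\eqref{OS} holds for $G$ if and only if it holds for every $G_p$. If it fails for some $G_p$, multiply the groups in Proposition~\ref{deform} by the other factors of $G$. The ultraproducts remain isomorphic, so $G$ is not FA.

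Assume~\eqref{OS}. We need a sentence true in $G$ whose profinite models are pronilpotent pro-$\pi$ groups. Choose $U_p\leq G_p$ as in Subsection~\ref{unif}, and define $U=\prod U_p$ by a formula as in the proof of Lemma~\ref{approx}. Let $B_p$ be the centralizer in $U$ of a finite set of topological generators of $\prod_{\ell\neq p}U_\ell$, and let $e=\prod_{p\in\pi}p$. The following are true and first-order in the parameters.
\begin{itemize}
\item Each $B_p$ satisfies (A1) and (A2) for the prime $p$, since it is the direct product of $U_p$ and an abelian group.
\item The groups $B_p$ centralize each other, and their product is the normal subgroup $U$.
\item For suitable $b$ and $n$, the $e^b$-th power of each element of $Z(U)$ is a product of $n$ commutators of $U$.
\item The $e$-th powers in $U$ form a normal subgroup of $G$, and the quotient is a given finite nilpotent $\pi$-group.
\end{itemize}
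Let $H$ be a profinite model, and $V$ the open subgroup corresponding to $U$. By Lemma~\ref{axioms} and the first two conditions, $V$ is pronilpotent and its Sylow subgroups for primes outside $\pi$ are abelian. By the third they are trivial. The $e$-th powers in $V$ then lie in the Frattini subgroup of $V$, hence in that of $H$. By the fourth condition $H$ is a pronilpotent pro-$\pi$ group. \qed

\section{Groups with an algebraic Lie algebra}\label{algsec}

Here we prove Theorem~\ref{alg}. We first show that a close approximation of $G$ with the correct Lie algebra is isomorphic to $G$. Then we fix the Lie algebra by finitely many group relations.

\subsection{Rigidity of approximations}

In a uniform group $V$ one has, modulo $V^{p^k}$,
$$x+y\equiv\bigl(x^{p^k}y^{p^k}\bigr)^{1/p^k},\qquad [x,y]\equiv\bigl(x^{p^k},y^{p^k}\bigr)^{1/p^{2k}}$$
(see~\cite[\S\S4.3, 4.5]{DDMS}). So if $H$ is an $m$-approximation of $G$ and $m\geq3k$, then $\iota$ induces an isomorphism of Lie rings $U/U^{p^k}\to V/V^{p^k}$. We lift it to an isomorphism of $\Z_p$-modules, and use this to identify $V$ with $\La$ as a module.

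Consequently, let $(H_m,V_m)$ be $m$-approximations for infinitely many $m$. We may regard the bracket $\mu_m$ of $V_m$ as a bracket on $\La$, converging to the bracket $\mu$ of $U$. If $h_m\in H_m$ matches $g\in G$, then $\Ad(h_m)\to\Ad(g)$. If moreover $g\in U$, then $h_m\to g$ in $\La$.

The next lemma is a $p$-adic form of Weil's local rigidity~\cite{Weil}.

\begin{lem}\label{weil}
Let $F$ be a finite group and $X$ an analytic group. If homomorphisms $\varphi_m:F\to X$ converge to $\varphi$, then for large $m$ they are conjugate to $\varphi$ by elements tending to $1$.
\end{lem}

\textit{Proof.} In this proof $\La_0$ refers to $X$. Let $p^e$ be the $p$-part of $|F|$, and let $F$ act on $\La_0$ by $\Ad\circ\varphi$. Suppose that a homomorphism $\psi$ agrees with $\varphi$ modulo $p^j\La_0$, where $j\geq2e+2$. Put $c(x)=\psi(x)\varphi(x)^{-1}$. By~\eqref{bch},
$$c(xy)\equiv c(x)+x\cdot c(y)\pmod{p^{2j-1}\La_0}.$$
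The average $w=|F|^{-1}\sum_yc(y)$ lies in $p^{j-e}\La_0$ and satisfies $w\equiv c(x)+x\cdot w$ modulo $p^{2j-e-1}\La_0$. By~\eqref{bch} again,
$$w^{-1}\psi(x)w\,\varphi(x)^{-1}\equiv-w+c(x)+x\cdot w\equiv0\pmod{p^{2j-2e-1}\La_0}.$$
Since $2j-2e-1>j$ we can iterate. In the limit $\psi$ is conjugate to $\varphi$ by an element of $p^{j-e}\La_0$. \qed

\begin{prop}\label{rigid}
Let $G$ be any analytic group. For large $m$, every $m$-approximation of $G$ whose Lie algebra is isomorphic to $L$ is isomorphic to $G$.
\end{prop}

\textit{Proof.} Suppose there are counterexamples $H_m$ for infinitely many $m$. By (F2), after changing the identifications by linear maps tending to $1$, we have $\mu_m=\mu$ for large $m$. So $V_m=U$ as groups.

Choose a transversal $(t_x)_{x\in F}$ to $U$ in $G$. Let $\alpha_x\in\Aut(U)$ be conjugation by $t_x$, and put $c(x,y)=t_xt_yt_{xy}^{-1}\in U$. Choose matching elements $t_{x,m}\in H_m$, and define $\alpha_{x,m}$ and $c_m$ in the same way. Then $\alpha_{x,m}\to\alpha_x$ and $c_m\to c$.

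The group $\Aut(U)$ is closed in $GL(\La)$, so it and $\Out(U)$ are analytic. The quotient maps $\Aut(U)\to\Out(U)$ and $U\to\Inn(U)$ are open. By Lemma~\ref{weil} we may change the identifications $V_m=U$, by automorphisms tending to $1$, so that $H_m$ and $G$ induce the same map $F\to\Out(U)$. Multiplying the $t_{x,m}$ by elements of $U$ tending to $1$, we then get $\alpha_{x,m}=\alpha_x$. We still have $c_m\to c$.

Now $c_mc^{-1}$ is a $2$-cocycle of $F$ with values in $Z(U)$, a free $\Z_p$-module of finite rank, and it tends to zero. For large $m$ it is $|F|$ times a cochain. That cochain is a cocycle, because $Z(U)$ is torsion-free. Since $|F|$ annihilates $H^2(F,Z(U))$, the cocycle $c_mc^{-1}$ is a coboundary. So $H_m$ and $G$ are equivalent extensions of $U$ by $F$, a contradiction. \qed

\subsection{Relations that determine the Lie algebra}

\begin{lem}\label{levi}
Let $L$ be a Lie algebra over a field of characteristic zero, and let $\mathbf J\leq\Aut(L)$ be an algebraic group over that field with $\Lie\mathbf J=\ad L$. Then $\mathbf J=\mathbf R\ltimes\exp(\ad N)$ and $L=R\oplus N$, where $\mathbf R^\circ$ is reductive, $N$ is an $\mathbf R$-invariant nilpotent ideal, and $R$ is an $\mathbf R$-invariant subalgebra which $\ad$ maps isomorphically onto $\Lie\mathbf R$.
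\end{lem}

\textit{Proof.} By Mostow's theorem~\cite{Mos} the unipotent radical of $\mathbf J$ has a linearly reductive complement $\mathbf R$ defined over the ground field. Let $N$ and $\tilde R$ be the preimages under $\ad$ of the Lie algebras of these two groups. Then $N$ is nilpotent by Engel's theorem, and $N\cap\tilde R=Z(L)$. Let $R$ be an $\mathbf R$-invariant complement to $Z(L)$ in $\tilde R$. It is invariant under $\Lie\mathbf R=\ad\tilde R$, so it is a subalgebra. \qed

\begin{prop}\label{words}
Assume that $L$ is algebraic and has a basis with structure constants in $\A$. There are a finite tuple $\bar g$ in $U$ and a finite set of group relations satisfied by $\bar g$ with the following property. For large $m$, if a tuple matching $\bar g$ satisfies these relations in an $m$-approximation $H$, then the Lie algebra of $H$ is isomorphic to $L$.
\end{prop}

\textit{Proof.} Apply Lemma~\ref{levi} over $\A$, with $\mathbf J$ connected. We get $L=S\oplus T\oplus N$, where $S=[R,R]$ is semisimple and $T=Z(R)$. The radical of $L$ is $P=T\oplus N$. The algebras $\ad S$ and $\ad T$ are the Lie algebras of algebraic groups defined over $\A$, namely the derived group and the connected centre of $\mathbf R$. The map $\Ad$ takes $S\cap\La$ and $T\cap\La$ homeomorphically onto open subgroups of their groups of $\Q_p$-points. By (F1) we can therefore choose a basis $r_1,\dots,r_l$ of $S\oplus T$, with each $r_i$ in $S\cap\La$ or in $T\cap\La$, such that all the $\Ad(r_i)$ are defined over $\A$.

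Choose a basis of $N$ defined over $\A$. Let $k\subset\Q_p$ be the number field generated by its structure constants and by the matrix entries of the $\Ad(r_i)$ on $N$. Let $N_k$ be the $k$-span of this basis. Choose a basis $e_1,\dots,e_s$ of $N_k$ \emph{over $\Q$} inside $\La$, and let $\Gamma\leq U$ be the abstract group that it generates. This group is nilpotent, hence finitely presented. Its Mal'cev completion is $N_k$ with the Campbell--Hausdorff product (see~\cite[Chapters 9, 10]{Khu}). In particular each element of $N_k$ has a positive power in $\Gamma$.

Put $\bar g=(\bar e,\bar r)$, and take the following relations:
\begin{enumerate}
\item[(i)] a finite set of defining relations of $\Gamma$;
\item[(ii)] for all $i,j$, a valid relation $r_ie_j^{\,t}r_i^{-1}=w_{ij}(\bar e)$, with $t\geq1$ and $w_{ij}$ a word;
\item[(iii)] $r_ir_j=r_jr_i$ whenever $r_j\in T$.
\end{enumerate}
Let $H_m$ be $m$-approximations for infinitely many $m$, with Lie algebras $L_m$ and with matching tuples $(\bar e',\bar r')$, depending on $m$, that satisfy these relations. It suffices to show that $L_m\cong L$ for large $m$.

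By (i) there is a homomorphism $\Gamma\to V_m$ with $e_j\mapsto e_j'$. The closure of its image is nilpotent, so it lies in a nilpotent subalgebra of $L_m$. By the Mal'cev correspondence the homomorphism extends to a homomorphism $N_k\to L_m$ of Lie algebras over $\Q$, and hence to a homomorphism
$$\psi_m:N_k\otimes_{\Q}\Q_p\rightarrow L_m$$
of Lie algebras over $\Q_p$. By (ii), $\Ad(r_i')\psi_m=\psi_m(\Ad(r_i)\otimes1)$. Since $e_j'\to e_j$, the maps $\psi_m$ converge to the natural map $N_k\otimes_\Q\Q_p\to N$.

The algebra $k\otimes_\Q\Q_p$ is a product of fields, and the embedding $k\subset\Q_p$ singles out a factor $\Q_p$. So $N=N_k\otimes_k\Q_p$ is a direct factor of the Lie algebra $N_k\otimes_\Q\Q_p$, and the natural map is the projection onto it. This factor is invariant under the $\Ad(r_i)\otimes1$, because the $\Ad(r_i)$ are $k$-linear. Let $\eta_m:N\to L_m$ be the restriction of $\psi_m$ to it. Then $\Ad(r_i')\eta_m=\eta_m\Ad(r_i)$, and taking logarithms we get
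$$[r_i',\eta_m(x)]=\eta_m([r_i,x]),\qquad x\in N.$$
Extend $\eta_m$ linearly to $L$ by $r_i\mapsto r_i'$. Then $\eta_m$ tends to the identity, so it is bijective for large $m$. In view of (iii),
$$\eta_m([x,y])=[\eta_m(x),\eta_m(y)]\qquad\text{for all }x\in L,\ y\in P.$$

Identify $L_m$ with $L$ as a vector space by means of $\eta_m$. The brackets of the $L_m$ still converge to that of $L$, and they agree with it on $L\times P$. So $P$ is a soluble ideal of $L_m$, and $L_m/P\cong S$ for large $m$ by (F3). Let $\bar S$ be the image of $S$ in the algebra of derivations of $P$. The subalgebra $B$ of $L_m$ generated by the subspace $S$ maps onto $L_m/P$, and its image in the derivations of $P$ is again $\bar S$. The radical of $B$ is $B\cap P$. Hence a Levi subalgebra $S_m$ of $B$ is a complement to $P$ in $L_m$, is isomorphic to $S$, and maps onto the semisimple algebra $\bar S$.

Let $K$ and $K_m$ be the kernels of $S\to\bar S$ and $S_m\to\bar S$. Then
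$$L\cong K\oplus(\bar S\ltimes P),\qquad L_m\cong K_m\oplus(\bar S\ltimes P).$$
Since $K\oplus\bar S\cong K_m\oplus\bar S$, uniqueness of the decomposition into simple ideals gives $K\cong K_m$. Thus $L_m\cong L$. \qed

\medskip
\textit{Proof of Theorem~\ref{alg}.} Assume the two conditions on $L$. Take $\bar g$ and the relations from Proposition~\ref{words}, and take $m$ large enough for Propositions~\ref{rigid} and~\ref{words}. Consider the sentence saying that some tuple satisfies both the relations and the formula $\theta_m$ of Lemma~\ref{approx}. It holds in $G$, and each of its profinite models is isomorphic to $G$.

Conversely, let a sentence $\sigma$ determine $G$ among profinite groups. Then $Z(L)\subseteq[L,L]$ by Theorem~\ref{char}. To obtain the second condition we interpret $G$ in the field $\Q_p$.

Since $L$ is algebraic, the Zariski closure $\mathbf J$ of $\Ad(G)$ has Lie algebra $\ad L$. Apply Lemma~\ref{levi} to $\mathbf J$. Let $\mathbf N$ be the unipotent group with Lie algebra $N$, and embed $\mathbf G=\mathbf R\ltimes\mathbf N$ in some $GL_n$. Then $\Lie\mathbf G=L$, and the adjoint representation maps $\mathbf G(\Q_p)$ onto $\mathbf J(\Q_p)$. Taking $U$ small, we identify it with an open subgroup of $\mathbf G(\Q_p)$ by the exponential map. Then $U=\mathbf G(\Q_p)\cap\Omega$ for some compact open subset $\Omega$ of $GL_n(\Q_p)$. Being a finite union of balls with rational centres, $\Omega$ is definable without parameters.

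Let $t_x$ and $c(x,y)$ be as in the proof of Proposition~\ref{rigid}, with $t_1=1$. Choose $g_x\in\mathbf G(\Q_p)$ with $\Ad(g_x)=\Ad(t_x)$ and $g_1=1$. Then $G$ is isomorphic to $U\times F$ with the product
\begin{equation}\label{law}
(u,x)\cdot(v,y)=\bigl(u\,g_xvg_x^{-1}\,c(x,y),\;xy\bigr).
\end{equation}
Let $\bar a$ list the coefficients of a finite system of equations for $\mathbf G$, and the entries of the $g_x$ and the $c(x,y)$. The following conditions on $\bar a$ are first-order in $\Q_p$: the solutions of the equations in $\Omega$ form a subgroup of $GL_n(\Q_p)$; $g_1=c(1,1)=1$; formula~\eqref{law} defines a group; and this group satisfies $\sigma$.

By (F1) these conditions hold for some tuple $\bar a'$ over $\A$. It defines a compact subgroup $U_1$ of $GL_n(\Q_p)$, and a profinite group $G_1\models\sigma$ containing $U_1$ as an open subgroup. So $G_1\cong G$, and $L$ is isomorphic to the Lie algebra of $U_1$. The latter is the set of limits of matrices $t^{-1}(u-1)$ with $u\in U_1$ and $t\to0$, so it is definable over $\A$. By (F1) it has a basis of matrices over $\A$, and the structure constants of this basis lie in $\A$. \qed

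\medskip
\textit{Proof of Corollary~\ref{ss}.} A semisimple Lie algebra is algebraic and has trivial centre. By (F1) its bracket is a limit of Lie brackets with structure constants in $\A$, and by (F3) it is isomorphic to one of them. Now apply Theorem~\ref{alg}. \qed

\section{A finitely axiomatizable group with a transcendental invariant}\label{example}

For $\alpha,\beta\in1+p^2\Z_p$, both different from $1$, let $G(\alpha,\beta)=\Z_p^2\rtimes\Z_p$, where a generator of $\Z_p$ acts by $\mathrm{diag}(\alpha,\beta)$. Its Lie algebra $L$ has a basis $x,y,z$ with
$$[x,y]=y,\qquad[x,z]=\lambda z,\qquad[y,z]=0,\qquad\lambda=\log\beta/\log\alpha.$$
The centre of $L$ is trivial, so~\eqref{OS} holds. The set $\{\lambda,\lambda^{-1}\}$ is an invariant of $L$, since it consists of the ratios of the eigenvalues of $\ad w$ on $[L,L]$, for any $w\notin[L,L]$. So these metabelian groups fall into uncountably many isomorphism classes, and only countably many of the classes are FA. This is why the condition on pro-$p$ groups cannot be left out of Theorem~\ref{problem}. The same family shows that Theorem~\ref{alg} needs its hypothesis.

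\begin{prop}
The group $G(1+p^2,1+2p^2)$ is FA, but its Lie algebra has no basis with algebraic structure constants.
\end{prop}

\textit{Proof.} With $\alpha=1+p^2$ and $\beta=1+2p^2$ the group has the strict pro-$p$ presentation
$$\langle x,y,z\mid yz=zy,\ xyx^{-1}=y^\alpha,\ xzx^{-1}=z^\beta\rangle.$$
So it is FA by Theorem~\ref{problem}. The integers $\alpha$ and $\beta$ are coprime, so $\lambda$ is irrational. By Mahler's theorem~\cite{Mah}, a quotient of $p$-adic logarithms of algebraic numbers is either rational or transcendental. Hence $\lambda$ is transcendental. A basis with algebraic structure constants would make the eigenvalue ratio $\lambda$ algebraic. \qed

\medskip
We leave open the problem of finding an arithmetic description of the pairs $(\alpha,\beta)$ for which $G(\alpha,\beta)$ is FA.

\begin{thebibliography}{99}
\bibitem{AM} N. Avni, C. Meiri, On the model theory of higher rank arithmetic groups, Duke Math. J. 172 (2023).
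\bibitem{Bor} A. Borel, Linear Algebraic Groups, 2nd ed., Springer, 1991.
\bibitem{Bou} N. Bourbaki, Lie Groups and Lie Algebras, Chapters 1--3, Springer, 1989.
\bibitem{CK} M. Conte, B. Klopsch, Finite axiomatizability of the rank and the dimension of a pro-$\pi$ group, Pacific J. Math. 327 (2023).
\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, Analytic Pro-$p$ Groups, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem{JL} M. Jarden, A. Lubotzky, Elementary equivalence of profinite groups, Bull. London Math. Soc. 40 (2008) 887--896.
\bibitem{Khu} E. I. Khukhro, $p$-Automorphisms of Finite $p$-Groups, Cambridge Univ. Press, 1998.
\bibitem{Las} C. Lasserre, Polycyclic-by-finite groups and first-order sentences, J. Algebra 396 (2013) 18--38.
\bibitem{Mah} K. Mahler, \"Uber transzendente $P$-adische Zahlen, Compositio Math. 2 (1935) 259--275.
\bibitem{Mos} G. D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956) 200--221.
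\bibitem{MR} A. G. Myasnikov, V. N. Remeslennikov, Recursive $p$-adic numbers and elementary theories of finitely generated pro-$p$-groups, Math. USSR-Izv. 30 (1988) 577--597.
\bibitem{MS} A. G. Myasnikov, M. Sohrabi, Groups elementarily equivalent to a free nilpotent group of finite rank, Ann. Pure Appl. Logic 162 (2011) 916--933.
\bibitem{Nies} A. Nies, Separating classes of groups by first-order sentences, Internat. J. Algebra Comput. 13 (2003) 287--302.
\bibitem{NST} A. Nies, D. Segal, K. Tent, Finite axiomatizability for profinite groups, Proc. London Math. Soc. 123 (2021) 597--635; arXiv:1907.02262.
\bibitem{NR} A. Nijenhuis, R. W. Richardson, Cohomology and deformations in graded Lie algebras, Bull. Amer. Math. Soc. 72 (1966) 1--29.
\bibitem{OS} F. Oger, G. Sabbagh, Quasi-finitely axiomatizable nilpotent groups, J. Group Theory 9 (2006) 95--106.
\bibitem{PR} A. Prestel, P. Roquette, Formally $p$-adic Fields, Lecture Notes in Math. 1050, Springer, 1984.
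\bibitem{ST} D. Segal, K. Tent, Defining $R$ and $G(R)$, J. Eur. Math. Soc. 25 (2023).
\bibitem{Weil} A. Weil, Remarks on the cohomology of groups, Ann. of Math. 80 (1964) 149--157.
\end{thebibliography}

\end{document}
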